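\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}

\newcommand{\wh}{\widehat}

\begin{document}

\title[The Littlewood-Gowers problem]{A short proof of Sanders' bound in the Littlewood-Gowers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $p$ is an odd prime and that $A \subset \mathbb{Z}/p\mathbb{Z}$ and its complement each have size $\gg p$. Sanders showed that $\|\wh{\chi_A}\|_1 \gg (\log p)^{1/2}(\log\log p)^{-3/2}$. We give a short, self-contained proof of the slightly stronger bound $\|\wh{\chi_A}\|_1 \gg (\log p/\log\log p)^{1/2}$. It uses Fourier inversion, the Cauchy-Schwarz inequality and the parallelogram law, and needs no Bohr sets, Riesz products or results of Chang type.

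The argument applies to real-valued functions in general. It therefore also raises the exponent in Green and Konyagin's approximate intermediate value theorem, and in their answer to a question of Gowers, from $1/3$ to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. Throughout, $p$ is an odd prime, $G:=\mathbb{Z}/p\mathbb{Z}$, and $\wh{G}$ is the group of characters of $G$. For a function $f$ on $G$ put
\begin{equation*}
\wh{f}(\gamma):=\frac{1}{p}\sum_{x \in G}{f(x)\overline{\gamma(x)}}
\quad\textrm{and}\quad
\|f\|_{A(G)}:=\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)|}.
\end{equation*}
The inversion formula $f=\sum_\gamma{\wh{f}(\gamma)\gamma}$ shows that $\|f\|_\infty \leq \|f\|_{A(G)}$. For a real (signed) measure $\nu$ on $G$ put
\begin{equation*}
\wh{\nu}(\gamma):=\sum_{y \in G}{\overline{\gamma(y)}\nu(y)}
\quad\textrm{and}\quad
f\ast\nu(x):=\sum_{y \in G}{f(x-y)\nu(y)}.
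\end{equation*}
Convolution of two measures is defined by the same formula, and in both cases the transform of a convolution is the product of the transforms. We write $\delta_v$ for the unit mass at $v$, and $\mu^j$ for the $j$-fold convolution of $\mu$, with $\mu^0:=\delta_0$. Implied constants are absolute unless they carry a subscript.

Our subject is the following version of Littlewood's problem modulo a prime.
\begin{question}
If neither $A \subset G$ nor its complement is sparse, how large must $\|\chi_A\|_{A(G)}$ be?
\end{question}
An interval has norm $O(\log p)$, and this is conjectured to be the right order. Green and Konyagin \cite{GK} obtained the lower bound $(\log p/\log\log p)^{1/3}$, up to a constant. The best bound we know of in the literature is the main result of Sanders' paper \cite{S}.
\begin{theorem}\label{sanders}\emph{(Sanders)}
Suppose that $c>0$ and that $A \subset G$ satisfies $cp \leq |A| \leq (1-c)p$. Then
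\begin{equation*}
\|\chi_A\|_{A(G)} \gg_c \left(\frac{\log p}{(\log\log p)^3}\right)^{1/2}.
\end{equation*}
\end{theorem}
Sanders constructs an auxiliary measure from Riesz products and uses it to prove an analogue of Chang's theorem for $A(G)$. He then localizes this to regular Bohr sets and feeds it into an iteration with a dyadic decomposition at each step. We shall do without all of these, and save a factor of $\log\log p$ as well.
\begin{theorem}\label{main}
Suppose that $A \subset G$ has density $\alpha \in (0,1)$. Then
\begin{equation*}
\|\chi_A\|_{A(G)} \gg \min\{\alpha,1-\alpha\}\left(\frac{\log p}{\log\log p}\right)^{1/2}.
\end{equation*}
\end{theorem}
This contains Theorem \ref{sanders}. The only features of $\chi_A-\alpha$ that matter to us are that it has mean zero and stays away from zero, and the result we actually prove is the following.
\begin{theorem}\label{gap}
Suppose that $f:G \rightarrow \mathbb{R}$ has mean zero and that $|f(x)| \geq 1$ for all $x \in G$. Write $M:=\|f\|_{A(G)}$. Then
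\begin{equation*}
p \leq (16M^3)^{4M^2}.
\end{equation*}
\end{theorem}
The proof shrinks $G$ to a single point by repeatedly cutting a set in two and keeping one of the parts. The paper is arranged as follows.
\begin{itemize}
\item \S\ref{iteration}: We show that at most $4M^2$ cuts can be made, and deduce Theorem \ref{gap} from the assertion that a cut is always available. The bound on the number of cuts is a known Hilbert space argument. It is essentially that of Beke, Goh, Hatami, Jaffe and Naylor \cite[\S5]{BGHJN}, which builds on work of Goh and Hatami \cite{GH} and of Carenini.
\item \S\ref{splitting}: We prove that every set with at least two elements can be cut, by running a random walk with steps in the set. This is the new ingredient.
\item \S\ref{remarks}: We deduce Theorem \ref{main}, apply the result to Gowers' question, and say more about earlier work.
\end{itemize}
The proofs do not rely on any of the cited papers.

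\section{The proof of Theorem \ref{gap}}\label{iteration}

In this section and the next, $f$ and $M$ are as in Theorem \ref{gap}. In particular $1 \leq \|f\|_\infty \leq M$. We put
\begin{equation*}
\epsilon:=\frac{1}{16M^3}.
\end{equation*}
We say that a non-empty set $V \subset G$ \emph{splits} if there are a probability measure $\sigma$ on $G$ and a point $x \in G$ for which both of the sets
\begin{equation}\label{parts}
\begin{split}
V_+&:=\{v \in V: f\ast\sigma(x-v) \geq 1/2\},\\
V_-&:=\{v \in V: f\ast\sigma(x-v) \leq -1/2\}
\end{split}
\end{equation}
have size at least $\epsilon|V|$. The next result is proved in \S\ref{splitting}.
\begin{proposition}\label{split}
Suppose that $V \subset G$ has at least two elements. Then $V$ splits.
\end{proposition}

To track the progress of the iteration, define the \emph{energy} of a real measure $\nu$ by
\begin{equation*}
\mathcal{E}(\nu):=\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)||\wh{\nu}(\gamma)|^2}.
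\end{equation*}
This is a non-negative quadratic form in $\nu$. By Fourier inversion and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\|f\ast\nu\|_\infty^2 \leq \Big(\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)||\wh{\nu}(\gamma)|}\Big)^2 \leq M\mathcal{E}(\nu).
\end{equation}
If $\sigma$ is a probability measure then $|\wh{\sigma}| \leq 1$, so that $\mathcal{E}(\sigma) \leq M$ and $\mathcal{E}(\sigma\ast\nu) \leq \mathcal{E}(\nu)$. For a non-empty set $V \subset G$ put
\begin{equation*}
E(V):=\min\{\mathcal{E}(\mu): \mu \textrm{ is a probability measure supported on } V\}.
\end{equation*}
The minimum is attained by compactness, and $0 \leq E(V) \leq M$.

\begin{lemma}\label{itlem}\emph{(Iteration lemma)}
Suppose that $V \subset G$ splits. Then there is a set $V' \subset V$ with
\begin{equation*}
|V'| \geq \epsilon|V| \quad\textrm{and}\quad E(V') \geq E(V)+\frac{1}{4M}.
\end{equation*}
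\end{lemma}
\begin{proof}
Take $\sigma$, $x$ and $V_\pm$ as in the definition of splitting, and let $\mu_\pm$ be probability measures on $V_\pm$ with $\mathcal{E}(\mu_\pm)=E(V_\pm)$. Averaging the inequalities in (\ref{parts}) against $\mu_+$ and $\mu_-$ gives
\begin{equation*}
f\ast\sigma\ast(\mu_+-\mu_-)(x) \geq 1.
\end{equation*}
Hence $\mathcal{E}(\mu_+-\mu_-) \geq \mathcal{E}(\sigma\ast(\mu_+-\mu_-)) \geq 1/M$ by (\ref{cs}). Since $(\mu_++\mu_-)/2$ is a probability measure on $V$, the parallelogram law gives
\begin{equation*}
\frac{E(V_+)+E(V_-)}{2}
=\mathcal{E}\left(\frac{\mu_++\mu_-}{2}\right)+\frac{\mathcal{E}(\mu_+-\mu_-)}{4}
\geq E(V)+\frac{1}{4M}.
\end{equation*}
One of $V_+$ and $V_-$ therefore serves as $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Start with $V_0:=G$. Whenever $|V_n| \geq 2$, Proposition \ref{split} allows us to apply Lemma \ref{itlem} to $V_n$, and we call the resulting set $V_{n+1}$. By induction
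\begin{equation*}
|V_n| \geq \epsilon^np \quad\textrm{and}\quad \frac{n}{4M} \leq E(V_n) \leq M.
\end{equation*}
The process must therefore stop at some $n \leq 4M^2$. At that point $1=|V_n| \geq \epsilon^{4M^2}p$, as required.
\end{proof}

\section{Splitting a set}\label{splitting}

Suppose that we average $f$ over translates of $V$ many times. If $V$ does not split then each average is taken over values which almost all have the same sign, so the function stays away from zero. On the other hand, repeated averaging makes the function nearly invariant under translation by some non-zero element of $V-V$. In a group of prime order a function of mean zero cannot have both properties.

\begin{proof}[Proof of Proposition \ref{split}]
Assume that $V$ does not split. Let $\mu$ be the uniform probability measure on $V$, and put
\begin{equation*}
k:=\lfloor 4M^2\rfloor \quad\textrm{and}\quad f_j:=f\ast\mu^j \textrm{ for } 0 \leq j \leq k.
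\end{equation*}
Each $f_j$ is real, has mean zero, and satisfies $\|f_j\|_\infty \leq M$.

\emph{(Staying away from zero)} Put $c_j:=1-2j\epsilon M$. Since $2k\epsilon M \leq 1/2$, we have $1/2 \leq c_j \leq 1$ for $0 \leq j \leq k$. We claim that for these $j$
\begin{equation}\label{away}
|f_j(x)| \geq c_j \textrm{ for all } x \in G.
\end{equation}
For $j=0$ this is our hypothesis on $f$. Suppose that it holds for some $j<k$, and fix $x \in G$. The sets $V_\pm$ defined by (\ref{parts}) with $\sigma=\mu^j$ then partition $V$, and one of them has size less than $\epsilon|V|$ because $V$ does not split. Suppose that it is $V_-$. As $f_j(x-v)$ is at least $c_j$ for $v \in V_+$, and at least $-M$ for $v \in V_-$, we get
\begin{equation*}
f_{j+1}(x)=\frac{1}{|V|}\sum_{v \in V}{f_j(x-v)} \geq (1-\epsilon)c_j-\epsilon M \geq c_j-2\epsilon M=c_{j+1}.
\end{equation*}
If instead it is $V_+$, the same calculation gives $f_{j+1}(x) \leq -c_{j+1}$. This proves (\ref{away}).

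\emph{(Finding a jump)} We now know that $|f_k| \geq 1/2$ everywhere, and $f_k$ takes both signs because its mean is zero. Let $v$ and $v'$ be distinct elements of $V$. Since $p$ is prime, $v-v'$ generates $G$, so there is some $y$ with $f_k(y) \geq 1/2$ and $f_k(y+v-v') \leq -1/2$. In other words
\begin{equation*}
f\ast\mu^k\ast(\delta_v-\delta_{v'})(y+v) \geq 1,
\end{equation*}
and (\ref{cs}) gives
\begin{equation}\label{jump}
1 \leq M\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)||\wh{\mu}(\gamma)|^{2k}|\gamma(v)-\gamma(v')|^2}.
\end{equation}

\emph{(Averaging)} Expanding the square shows that
\begin{equation*}
\sum_{v,v' \in V}{|\gamma(v)-\gamma(v')|^2}=2|V|^2(1-|\wh{\mu}(\gamma)|^2).
\end{equation*}
Moreover, for $s \in [0,1]$ we have
\begin{equation*}
(k+1)s^k(1-s) \leq (1+s+\dots+s^k)(1-s) \leq 1.
\end{equation*}
Summing (\ref{jump}) over ordered pairs of distinct elements of $V$, and taking $s=|\wh{\mu}(\gamma)|^2$, we conclude that
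\begin{align*}
|V|(|V|-1) & \leq 2|V|^2M\sum_{\gamma \in \wh{G}}{|\wh{f}(\gamma)||\wh{\mu}(\gamma)|^{2k}(1-|\wh{\mu}(\gamma)|^2)}\\
& \leq \frac{2|V|^2M^2}{k+1} < \frac{|V|^2}{2}.
\end{align*}
This forces $|V|<2$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main} and concluding remarks}\label{remarks}

Rescaling Theorem \ref{gap} gives an approximate intermediate value theorem. Green and Konyagin \cite[Theorem 1.3]{GK} proved it with $1/3$ in place of $1/2$.
\begin{corollary}\label{ivt}
Suppose that $g:G \rightarrow \mathbb{R}$ has mean zero. Then
\begin{equation*}
\min_{x \in G}{|g(x)|} \ll \left(\frac{\log\log p}{\log p}\right)^{1/2}\|g\|_{A(G)}.
\end{equation*}
\end{corollary}
\begin{proof}
Call the minimum $m$, and assume as we may that $m>0$. We must show that $M:=\|g\|_{A(G)}/m$ satisfies $M^2 \gg \log p/\log\log p$. This is clear if $M \geq \log p$. Otherwise Theorem \ref{gap}, applied to $g/m$, gives
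\begin{equation*}
\log p \leq 4M^2\log(16M^3) \ll M^2\log\log p. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $g:=\chi_A-\alpha$ has mean zero, $\min_x|g(x)|=\min\{\alpha,1-\alpha\}$, and $\|g\|_{A(G)}=\|\chi_A\|_{A(G)}-\alpha$. Now apply Corollary \ref{ivt}.
\end{proof}

Gowers asked whether a set of size $\lfloor p/2\rfloor$ must meet one of its translates in $p/4+o(p)$ points. Green and Konyagin \cite[Theorem 1.4]{GK} deduced a positive answer from their intermediate value theorem, and the same deduction now gives a smaller error term.
\begin{corollary}
Suppose that $A,B \subset G$ have densities $\alpha$ and $\beta$. Then there is some $x \in G$ with
\begin{equation*}
\big||A \cap (B+x)|-\alpha\beta p\big| \ll p\left(\frac{\log\log p}{\log p}\right)^{1/2}.
\end{equation*}
\end{corollary}
\begin{proof}
The function $g(x):=p^{-1}|A \cap (B+x)|-\alpha\beta$ has mean zero, and $|\wh{g}(\gamma)|=|\wh{\chi_A}(\gamma)||\wh{\chi_B}(\gamma)|$ for non-trivial $\gamma$. Thus $\|g\|_{A(G)} \leq 1$ by the Cauchy-Schwarz inequality and Parseval's theorem, and Corollary \ref{ivt} applies.
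\end{proof}

Several of the ideas above are borrowed. Sets which do not split are relatives of the good sets of Malliaris and Shelah \cite{MS}. Goh and Hatami \cite{GH} found large sets of this kind for matrices of bounded factorization norm, using the Littlestone dimension and the mistake bound for the perceptron. The distance from the origin to a convex hull, which is our $E(V)^{1/2}$, is used to control the iteration in \cite[\S5]{BGHJN}. The authors there credit Carenini with first obtaining a number of steps that is quadratic in the norm.

The first step in \S\ref{splitting} adapts an observation of Green and Sanders \cite{GS}, also used in \cite{GH,BGHJN}: an almost integer-valued function remains so when it is averaged over sets on which it is nearly constant. The second step is the discrete intermediate value argument of \cite{GK}. The third is the standard smoothing estimate for a random walk.

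The quantitative idempotent theorem of Carenini, as described in \cite[\S4]{BGHJN}, writes $\chi_A$ as a signed sum of $\exp(O(\|\chi_A\|_{A(G)}^4))$ indicators of cosets. For our question this gives the exponent $1/4$. We reach $1/2$ because the energy depends only on $|\wh{f}|$, so a single set $V$ can be tested against every $f\ast\sigma$ at once. We can then afford to average over $V$ about $M^2$ times: this only requires $\epsilon$ to be polynomially small in $M$, and $\epsilon$ enters the bound for $\log p$ only through its logarithm.

The method does not recover the structural results of \cite{S}, which hold in all compact Abelian groups and are of independent interest. Nor does it approach the conjectured bound of $\log p$. The exponent $1/2$ comes from the increment $1/(4M)$ in Lemma \ref{itlem}, and so from the use of the Cauchy-Schwarz inequality in (\ref{cs}). To improve the exponent along these lines one would need cuts which gain more energy.

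\begin{thebibliography}{BGHJN26}

\bibitem[BGHJN26]{BGHJN}
C.~Beke, M.~K. Goh, H.~Hatami, S.~Jaffe and D.~Naylor.
\newblock A characterization of idempotent Schur multipliers.
\newblock arXiv:2607.14316, 2026.

\bibitem[GH25]{GH}
M.~K. Goh and H.~Hatami.
\newblock Block complexity and idempotent Schur multipliers.
\newblock arXiv:2506.21752, 2025.

\bibitem[GK09]{GK}
B.~J. Green and S.~V. Konyagin.
\newblock On the Littlewood problem modulo a prime.
\newblock {\em Canad. J. Math.}, 61(1):141--164, 2009. arXiv:math/0601565.

\bibitem[GS08]{GS}
B.~J. Green and T.~Sanders.
\newblock A quantitative version of the idempotent theorem in harmonic analysis.
\newblock {\em Ann. of Math. (2)}, 168(3):1025--1054, 2008.

\bibitem[MS14]{MS}
M.~Malliaris and S.~Shelah.
\newblock Regularity lemmas for stable graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 366(3):1551--1585, 2014.

\bibitem[San07]{S}
T.~Sanders.
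\newblock The Littlewood-Gowers problem.
\newblock {\em J. Anal. Math.}, 101:123--162, 2007. arXiv:math/0605522.

\end{thebibliography}

\end{document}
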